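# Moment duality for the stochastic F-KPP equation with seed bank, one jump at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blath, Hammer and Nie proved that the stochastic F-KPP equation with seed bank is dual to on/off branching coalescing Brownian motion. We give a short proof, for all parameter values and all measurable initial data. Itô's formula gives an exact integral equation for the moments, and one integration by parts turns it into the first-jump equation of the dual. This removes the regularisation of the coalescence term and the truncation of the dual. We also give short proofs of the accompanying theorems on uniqueness, existence and propagation speed.

## 1. The theorem and its history

### The equation

Fix $c,c',s,m_1,m_2,\nu\ge0$ and put
$$b(u,v)=s(u^2-u)+m_2(1-u)-m_1u+c(v-u),\qquad \sigma(u)=\sqrt{\nu u(1-u)}.$$
The equation is
$$\partial_tu=\tfrac12\partial_x^2u+b(u,v)+\sigma(u)\dot W,\qquad \partial_tv=c'(u-v),$$
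where $W$ is a space-time white noise for a filtration $(\mathcal F_t)$.

As in [BHN], a *solution* is an adapted pair of $[0,1]$-valued random fields, with $u$ continuous on $(0,\infty)\times\mathbb R$, such that for each $\phi\in C_c^\infty(\mathbb R)$, almost surely for all $t$ and $x$,
$$\langle u_t-u_0,\phi\rangle=\int_0^t\Big(\tfrac12\langle u_r,\phi''\rangle+\langle b(u_r,v_r),\phi\rangle\Big)dr+\int_0^t\!\!\int\sigma(u_r(y))\phi(y)\,W(dr,dy),\tag{1}$$
$$v_t(x)=v_0(x)+c'\int_0^t\big(u_r(x)-v_r(x)\big)\,dr.\tag{2}$$
The initial data are only assumed $\mathcal F_0\otimes\mathcal B(\mathbb R)$-measurable. Equation (2) makes $v$ Lipschitz in $t$, uniformly in $x$, and is equivalent to
$$v_t(x)=e^{-c't}v_0(x)+c'\int_0^te^{-c'(t-r)}u_r(x)\,dr.\tag{3}$$

### The dual

A *particle* is a point of $\mathbb R\times\{\mathbf a,\mathbf d\}$, the marks meaning active and dormant. A *configuration* is a finite list $z=(z_1,\dots,z_n)$ of particles. The process $M$ on configurations evolves as follows.

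- Active particles move as independent Brownian motions. Each branches in two at rate $s$, dies at rate $m_2$, and becomes dormant at rate $c$.
- Dormant particles stand still. Each becomes active at rate $c'$.
- Each unordered pair of active particles coalesces at rate $\frac\nu2\,dL$, where $L$ is the semimartingale local time at $0$ of their difference.

Let $I_t$ be the set of active particles at time $t$. We write $\mathbb E$ for expectation over the solution and $\mathbf E_z$ for expectation over particles started from $z$. Put
$$w_t(x,\mathbf a)=u_t(x),\qquad w_t(x,\mathbf d)=v_t(x),\qquad w_t(z)=\prod_iw_t(z_i).$$

**Theorem 1 (duality).** *For every solution, every configuration $z$ and every $t\ge0$,*
$$\mathbb E\,w_t(z)=\mathbb E\,\mathbf E_z\Big[w_0(M_t)\,e^{-m_1\int_0^t|I_r|\,dr}\Big].$$

For deterministic initial data this is exactly [BHN, Theorem 1.7]. It is the central result of that paper, from which its uniqueness and propagation theorems are derived.

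### Previous proofs

Without a seed bank, the duality is due to Shiga [S88]. Athreya and Tribe [AT] extended it by a method that has become standard. One mollifies the solution at a fixed scale $\varepsilon$ and applies Itô's formula both to the mollified solution and to the particle system. One then compares the two expansions after an extra integration in time, lets $\varepsilon\to0$, and differentiates.

The proof in [BHN] follows this scheme. Its main step, Lemma 3.2 there, is the convergence of the coalescence term. That step uses local times at all levels, the Barlow–Yor inequality, a Riemann sum approximation, and a modified dual stopped at the $m$-th birth. The modification is then removed by moment estimates.

The recent duality proofs of Barnes, Mytnik and Sun [BMS] and of Koskela and Tough [KT] also follow the scheme of [AT]. They treat much rougher drifts, without a seed bank, and we do not address those drifts. I know of no simpler earlier proof of Theorem 1.

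### What is new

The contribution is the proof of Theorem 1. We work only up to the first jump of the dual, where the particles are independent and their number is fixed. There the noise term and the coalescence term agree *exactly*, by a Gaussian identity. As a result:

- no approximation of the coalescence term is needed;
- the only quantitative information used about local time is its mean at level $0$;
- no Itô formula for the branching system and no modified dual are needed;
- beyond its definition, we use only that the dual does not explode.

The individual tools are classical. Testing against the backward heat kernel is the usual route to the mild equation [W, S94]. The link between moments and intersection local time is familiar from the linear stochastic heat equation [BC]. Step 2 below is the Feynman–Kac integration by parts, and conditioning on the first jump is McKean's argument for the noiseless equation [M].

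Sections 2 and 3 prove Theorem 1. Sections 4 and 5 prove the other three theorems announced in [BHN], namely Theorems 1.2, 1.9 and 1.1. We use no result of [BHN] and no duality or comparison theorem.

## 2. Preliminaries

Let $p_t$ be the centred Gaussian density of variance $t$, and let $P_t$ be the heat semigroup.

### The first jump of the dual

Let each active particle send the whole configuration to a cemetery $\dagger$ at rate $m_1$. Call the resulting process $\hat M$ and set $w_t(\dagger)=0$. Given $M$, the probability of avoiding $\dagger$ up to time $t$ is $e^{-m_1\int_0^t|I_r|dr}$. So, with
$$f_t(z)=\mathbb E\,w_t(z)\in[0,1],$$
Theorem 1 says that $f_t(z)=\mathbf E_zf_0(\hat M_t)$.

Let $X=(X^1,\dots,X^n)$ be the *free motion* from $z$: active particles perform independent Brownian motions, dormant ones stand still, and nothing else happens. Each possible event $e$ changes a configuration $z$ into a configuration $ez$. It has a clock $A^e$, which is a continuous additive functional of $X$.

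| Event $e$ | Clock $A^e_r$ | Effect on the factors of $w$ |
|---|---|---|
| active $i$ branches | $sr$ | $u\to u^2$ |
| active $i$ dies | $m_2r$ | $u\to1$ |
| active $i$ sends the system to $\dagger$ | $m_1r$ | $u\to0$ |
| active $i$ becomes dormant | $cr$ | $u\to v$ |
| dormant $i$ becomes active | $c'r$ | $v\to u$ |
| active $i<j$ coalesce ($j$ is deleted) | $\frac\nu2L^{ij}_r$ | $u(x_i)u(x_j)\to u(x_i)$ |

By definition, $\hat M$ follows $X$ until one of the clocks exceeds its own independent $\mathrm{Exp}(1)$ threshold. It then performs that event and starts afresh. Let $T_1,T_2,\dots$ be the event times and let $A=\sum_eA^e$. Then
$$\mathbf P_z(T_1>t\mid X)=e^{-A_t},\qquad \mathbf P_z(T_1\in dr,\ \text{the event is }e\mid X)=e^{-A_r}\,dA^e_r.\tag{4}$$

We have $T_k\to\infty$ almost surely. To see this, stop the process at $T_k$ and let $J_t$ count the events up to time $t$ that are not coalescences. These occur at rate at most $C(n+J_t)$, where $C=s+m_1+m_2+c+c'$. Gronwall's lemma gives $n+\mathbf E_zJ_t\le ne^{Ct}$. Each coalescence removes a particle, so there are at most $n+J_t$ of them. Hence $k\,\mathbf P_z(T_k\le t)\le2ne^{Ct}$.

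### Two standard identities

**Lemma 2.** *Let $B^1,B^2$ be independent Brownian motions from $x_1,x_2$, and let $L$ be the local time of $B^1-B^2$ at $0$. Then $\mathbf EL_t<\infty$, and for bounded Borel $h$,*
$$\tfrac12\,\mathbf E\int_0^th(r,B^1_r)\,dL_r=\int_0^t\!\!\int h(r,y)\,p_r(x_1-y)\,p_r(x_2-y)\,dy\,dr.$$

*Proof.* The processes $D=B^1-B^2$ and $S=(B^1+B^2)/2$ are independent, and $B^1=S$ on the support of $dL$. By Tanaka's formula,
$$\mathbf EL_t=\mathbf E|D_t|-|D_0|=2\int_0^tp_{2r}(D_0)\,dr.$$
So the left side equals $\int_0^tp_{2r}(D_0)\,\mathbf Eh(r,S_r)\,dr$. Finally,
$$p_{2r}(D_0)\,p_{r/2}(y-S_0)=p_r(x_1-y)\,p_r(x_2-y).\qquad\square$$

**Lemma 3 (mild form).** *Fix $t>0$ and $x\in\mathbb R$. Almost surely, for all $r\in[0,t]$,*
$$P_{t-r}u_r(x)=P_tu_0(x)+\int_0^rP_{t-q}\big[b(u_q,v_q)\big](x)\,dq+\int_0^r\!\!\int p_{t-q}(x-y)\,\sigma(u_q(y))\,W(dq,dy).$$

*Proof.* All fields are bounded, so a cutoff extends (1) to Schwartz functions. Put $\phi_q=p_{t-q}(x-\cdot)$, fix $r<t$, and partition $[0,r]$. For consecutive partition points $q<q'$,
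$$\langle u_{q'},\phi_{q'}\rangle-\langle u_q,\phi_q\rangle=\langle u_{q'}-u_q,\phi_q\rangle-\tfrac12\int_q^{q'}\langle u_{q'},\phi_\tau''\rangle\,d\tau.$$
Apply (1) to the first term on the right, sum, and let the mesh tend to $0$. The two Laplacian terms cancel by dominated convergence. The other terms converge because $q\mapsto\phi_q$ is continuous in $L^1\cap L^2$.

This proves the identity for each $r<t$. Both sides are continuous in $r\in(0,t]$, since $u$ is bounded and continuous and $\int_0^t\|\phi_q\|_2^2\,dq<\infty$. $\square$

## 3. Proof of Theorem 1

Fix $t>0$ and $z=(z_1,\dots,z_n)$, with positions $x_1,\dots,x_n$.

### Step 1: the moment equation

We claim that
$$f_t(z)=\mathbf E_z\Big[f_0(X_t)+\sum_e\int_0^t\big(f_{t-r}(eX_r)-f_{t-r}(X_r)\big)\,dA^e_r\Big].\tag{5}$$

For $r\in[0,t]$ put $Y^i_r=\mathbf E_zw_r(X^i_{t-r})$. This equals $P_{t-r}u_r(x_i)$ if $i$ is active and $v_r(x_i)$ if $i$ is dormant. By Lemma 3 and (2), $Y^i$ is a continuous $[0,1]$-valued semimartingale with bounded quadratic variation. Its drift is $\mathbf E_z\gamma_r(X^i_{t-r})\,dr$, where
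$$\gamma_r(x,\mathbf a)=b(u_r(x),v_r(x)),\qquad \gamma_r(x,\mathbf d)=c'(u_r(x)-v_r(x)).$$

The product $\prod_iY^i_r$ equals $\mathbf E_zw_0(X_t)$ at $r=0$ and $w_t(z)$ at $r=t$. Apply Itô's product formula and substitute $r\to t-r$. Up to a stochastic integral of mean zero, $w_t(z)-\mathbf E_zw_0(X_t)$ equals
$$\begin{aligned}&\sum_i\int_0^t\mathbf E_z\big[\gamma_{t-r}(X^i_r)\big]\prod_{k\ne i}Y^k_{t-r}\,dr\\&\quad+\sum_{i<j\text{ active}}\nu\int_0^t\!\!\int p_r(x_i-y)\,p_r(x_j-y)\,\big(u_{t-r}(y)-u_{t-r}(y)^2\big)\prod_{k\ne i,j}Y^k_{t-r}\,dy\,dr.\end{aligned}$$

We evaluate these terms for a fixed realisation of $(u,v)$. Recall that $Y^k_{t-r}=\mathbf E_zw_{t-r}(X^k_r)$ and that the $X^k$ are independent. The term with index $i$ is therefore
$$\mathbf E_z\int_0^t\gamma_{t-r}(X^i_r)\prod_{k\ne i}w_{t-r}(X^k_r)\,dr.$$
By the table, this is the sum, over the one-particle events $e$ of particle $i$, of
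$$\mathbf E_z\int_0^t\big(w_{t-r}(eX_r)-w_{t-r}(X_r)\big)\,dA^e_r.\tag{6}$$

By Lemma 2, and because the other particles are independent of $(X^i,X^j)$, the term with index $(i,j)$ is
$$\mathbf E_z\int_0^t\big(w_{t-r}(X^i_r)-w_{t-r}(X^i_r)^2\big)\prod_{k\ne i,j}w_{t-r}(X^k_r)\;\tfrac\nu2\,dL^{ij}_r.$$
Since $X^i=X^j$ on the support of $dL^{ij}$, this is (6) for the coalescence of $i$ and $j$.

Now take $\mathbb E$. Fubini's theorem applies because $\mathbf E_zA_t<\infty$, and we obtain (5).

### Step 2: the first-jump equation

For $r\in[0,t]$ put
$$N_r=f_{t-r}(X_r)+\sum_e\int_0^r\big(f_{t-q}(eX_q)-f_{t-q}(X_q)\big)\,dA^e_q.$$
Let $(\mathcal G_r)$ be the completed filtration of $X$. By the Markov property of $X$ and the additivity of the clocks, equation (5) at $(t-r,X_r)$ says that $N_r=\mathbf E_z[N_t\mid\mathcal G_r]$.

The martingale $N$ is continuous. On $[0,t)$ this follows from dominated convergence: $u$ is jointly continuous, while $v$ is continuous in time and enters $f_{t-r}(X_r)$ only at points that do not move. At $r=t$ it follows from the martingale convergence theorem, since $\mathcal G_{t-}=\mathcal G_t$. Thus no regularity of $u_0$ or $v_0$ is needed.

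Integration by parts gives
$$e^{-A_r}f_{t-r}(X_r)+\sum_e\int_0^rf_{t-q}(eX_q)\,e^{-A_q}\,dA^e_q=f_t(z)+\int_0^re^{-A_q}\,dN_q.$$
The right side is a local martingale. The left side lies in $[0,1]$, because $0\le f\le1$ and $e^{-A_r}+\int_0^re^{-A}\,dA=1$. Both sides therefore have mean $f_t(z)$. Taking $r=t$ and using (4), we get
$$f_t(z)=\mathbf E_z\big[f_{t-(t\wedge T_1)}(\hat M_{t\wedge T_1})\big].\tag{7}$$
This also holds trivially if $t=0$, if $z$ is empty, or if $z=\dagger$.

### Step 3: iteration

The dual starts afresh at each event. So (7) gives, by induction on $k$,
$$f_t(z)=\mathbf E_z\big[f_{t-(t\wedge T_k)}(\hat M_{t\wedge T_k})\big].$$
The integrand lies in $[0,1]$ and equals $f_0(\hat M_t)$ when $T_k>t$. Hence
$$\big|f_t(z)-\mathbf E_zf_0(\hat M_t)\big|\le\mathbf P_z(T_k\le t)\longrightarrow0.$$
This proves Theorem 1. $\blacksquare$

## 4. Uniqueness and speed

From now on $u_0,v_0:\mathbb R\to[0,1]$ are deterministic Borel functions.

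**Corollary 4** ([BHN, Theorem 1.2]). *The law of a solution on $C((0,\infty),C(\mathbb R,[0,1]))\times C([0,\infty),B(\mathbb R,[0,1]))$ is determined by $(u_0,v_0)$.*

Here $B$ denotes Borel functions, and all spaces carry the topology of locally uniform convergence.

*Proof.* Let $G\in\mathcal F_r$ have positive probability. Under $\mathbb P(\cdot\mid G)$, the shifted pair $(u_{r+\cdot},v_{r+\cdot})$ is a solution with random initial data. Theorem 1 therefore gives
$$\mathbb E[w_{r+t}(z)\mid\mathcal F_r]=\mathbf E_zw_r(\hat M_t).$$
A product $w_r(z)w_r(z')$ is $w_r$ of the concatenated configuration. So, for $t_1<\dots<t_k$, conditioning on $\mathcal F_{t_{k-1}}$ expresses $\mathbb E\prod_{l\le k}w_{t_l}(z^l)$ through moments at $k-1$ times.

By induction, all mixed moments are determined. The variables are bounded, so the finite-dimensional distributions are determined too. These determine the law of the continuous field $u$. Finally, $v$ is a continuous function of $u$ by (3). $\square$

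**Corollary 5.** *Let $s=c=c'=1$, $\nu=m_1=m_2=0$ and $u_0=v_0=\mathbf 1_{[0,\infty)}$. Let $R_t$ be the rightmost position in $M_t$, started from $(0,\mathbf a)$. Then $\sup_t(R_t-t)<\infty$ almost surely, and*
$$1-u_t(x)=\mathbf P(R_t>x)\le2e^{t-x}.$$

In particular, $\limsup R_t/t\le1$ and $u_t(\lambda t)\to1$ for every $\lambda>1$. Since $1<\sqrt{\sqrt5-1}$, this contains [BHN, Corollary 1.8 and Theorem 1.9]. The improved constant is not new. Blath, Hammer, Jacobi and Nie [BHJN] found the exact speed, about $0.98$, using additive martingales. We use one such martingale with simple coefficients.

*Proof.* By Theorem 1, $u_t(x)$ is the probability that all particles descending from $(x,\mathbf a)$ lie in $[0,\infty)$ at time $t$. By translation and reflection, this is $\mathbf P(R_t\le x)$. Put
$$H_t=\sum_{(y,\mathbf a)\in M_t}e^{y-t}+\tfrac12\sum_{(y,\mathbf d)\in M_t}e^{y-t}.$$
An active particle contributes the drift $(\frac12-1+1-\frac12)e^{y-t}=0$. The four terms come from motion, time, branching and switching. A dormant particle contributes $(-\frac12+\frac12)e^{y-t}=0$, from time and switching.

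So $H$ is a nonnegative local martingale with $H_0=1$. Since $e^{R_t-t}\le2H_t$, the maximal inequality gives $\mathbf P(\sup_t(R_t-t)\ge a)\le2e^{-a}$ for all $a$. $\square$

## 5. Existence

This section is independent of the duality. We solve the equation with truncated coefficients and then show, path by path, that the truncation is never active. This replaces the Picard iteration and the stochastic comparison theorem used in [BHN].

**Theorem 6** ([BHN, Theorem 1.1]). *For all Borel $u_0,v_0:\mathbb R\to[0,1]$, a solution exists on some filtered probability space.*

Besides textbook tools [K, W], we use the following representation theorem [EM, Theorem III-7]. Let $\rho$ be a bounded predictable field. Let $\mathcal M(\phi)$, $\phi\in C_c^\infty(\mathbb R)$, be a linear family of continuous martingales starting at $0$, with brackets $\int_0^t\langle\rho_r^2,\phi^2\rangle\,dr$. Then, on an extension of the probability space, there is a white noise $W$ with $\mathcal M_t(\phi)=\int_0^t\!\int\rho\,\phi\,dW$.

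*Proof.* For continuous $g$ on $(0,\infty)\times\mathbb R$, put $\bar g=(g\vee0)\wedge1$. Let $V[g]\in[0,1]$ be the right side of (3) with $\bar g$ in place of $u$, and let $\beta[g]=b(\bar g,V[g])$.

The fields $\beta[g]$ and $\sigma(\bar g)$ are uniformly bounded, depend only on the past of $g$, and converge pointwise when $g$ does. Moreover, $\beta[g]\ge0$ where $g\le0$, and $\beta[g]\le0$ where $g\ge1$.

**The truncated equation.** We use the classical Tonelli delay scheme. Set $Z^n_t=0$ for $t\le0$. For $t>0$ set $g^n_t=P_tu_0+Z^n_{t-1/n}$ and
$$Z^n_t(x)=\int_0^t\!\!\int p_{t-r}(x-y)\Big(\beta[g^n]_r(y)\,dy\,dr+\sigma(\bar g^n_r(y))\,W(dr,dy)\Big).$$
This defines $Z^n$ explicitly on successive time intervals of length $1/n$.

For $t\le T$, the kernel $(r,y)\mapsto p_{t-r}(x-y)\mathbf 1_{0<r<t}$ is Hölder continuous, in both $L^1$ and $L^2$, with exponent $\frac14$ in $t$ and $\frac12$ in $x$. The Burkholder–Davis–Gundy inequality then gives, for $q\ge2$ and $t,t'\le T$,
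$$\|Z^n_t(x)-Z^n_{t'}(x')\|_{L^q(\mathbb P)}\le C_{q,T}\big(|t-t'|^{1/4}+|x-x'|^{1/2}\big).\tag{8}$$
Kolmogorov's criterion provides continuous versions at each stage, and tightness of $(Z^n)$ in $C([0,\infty)\times\mathbb R)$.

By the stochastic Fubini theorem,
$$\mathcal M^n_t(\phi):=\langle Z^n_t,\phi\rangle-\int_0^t\Big(\tfrac12\langle Z^n_r,\phi''\rangle+\langle\beta[g^n]_r,\phi\rangle\Big)dr=\int_0^t\!\!\int\sigma(\bar g^n)\,\phi\,dW.$$
Thus $\mathcal M^n_t(\phi)$ and $\mathcal M^n_t(\phi)^2-\int_0^t\langle\sigma(\bar g^n_r)^2,\phi^2\rangle\,dr$ are martingales in the filtration of $Z^n$. For each $t$ they are bounded in $L^2$, uniformly in $n$.

By Skorokhod's representation we may assume that, along a subsequence, $Z^n\to Z$ locally uniformly almost surely. Then $g^n\to u$ pointwise, where $u_t=P_tu_0+Z_t$. Both martingale properties pass to the limit by uniform integrability. Since $P_tu_0$ solves the heat equation,
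$$\mathcal M_t(\phi)=\langle u_t-u_0,\phi\rangle-\int_0^t\Big(\tfrac12\langle u_r,\phi''\rangle+\langle\beta[u]_r,\phi\rangle\Big)dr$$
is a continuous martingale with bracket $\int_0^t\langle\sigma(\bar u_r)^2,\phi^2\rangle\,dr$. By the representation theorem, $(u,V[u])$ is a solution once we show that $0\le u\le1$.

**The truncation is never active.** A continuous martingale is constant on every interval where its bracket is constant, and $\sigma(\bar u)=0$ on the open set $O=\{u<0\}\subset(0,\infty)\times\mathbb R$. Apply this to $\mathcal M(\phi)$ for a countable $C^2$-dense family of test functions in each rational interval. We find that, almost surely,
$$(\partial_t-\tfrac12\partial_x^2)u=\beta[u]\ge0\quad\text{on }O,\text{ in the sense of distributions.}\tag{9}$$

Fix $T$ and let $S_j=\sup_{[0,T]\times[j,j+1]}|Z|$. The bound (8) passes to $Z$, and $Z_0=0$, so Kolmogorov's estimate gives $\sup_j\mathbb ES_j<\infty$. Hence $\sum_{j\in\mathbb Z}S_j/(1+j^2)<\infty$, and so $S_j=o(j^2)$ almost surely.

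The rest is the deterministic maximum principle. For $\varepsilon>0$ put
$$F=u+\varepsilon(1+2t+x^2),\qquad K=\{F\le0\}\cap\big((0,T]\times\mathbb R\big).$$
Since $F\ge Z+\varepsilon(1+x^2)$, the set $K$ is bounded and stays away from $t=0$. So $K$ is a compact subset of $O$.

Suppose that $F<0$ somewhere in $K$. Let $F^\delta$ be the space-time convolution of $F$ with a smooth probability density supported in the ball of radius $\delta$. For small $\delta$, (9) gives $(\partial_t-\frac12\partial_x^2)F^\delta\ge\varepsilon$ on $K$.

Also $F^\delta\to F$ uniformly on $K$. So for small $\delta$, the minimum of $F^\delta$ over $K$ is attained at a point where $F<0$. That point is interior to $K$ relative to $(0,T]\times\mathbb R$. Hence $\partial_tF^\delta\le0\le\partial_x^2F^\delta$ there, which is a contradiction.

Thus $F\ge0$ on $(0,T]\times\mathbb R$. Letting $\varepsilon\downarrow0$ and $T\uparrow\infty$ gives $u\ge0$. The same argument applies to $1-u\ge-Z$ and gives $u\le1$. $\blacksquare$
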